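\documentclass[reqno,english]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\lmax}[1]{\lambda_{\max}^{(#1)}}
\newcommand{\lmin}[1]{\lambda_{\min}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lone}{\widetilde{L}}

\begin{document}

\title{A one-token argument for token graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices with Laplacian $L$, and let $L_k$ be the Laplacian of its $k$-th token graph, where $1\le k\le \lfloor n/2\rfloor$. Using Garland's method, Lew proved two inequalities comparing the spectra of $L_k$ and $L_{k-1}$. He deduced that each eigenvalue $\lambda$ whose multiplicity grows from $L_{k-1}$ to $L_k$ satisfies
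\[
k(\lambda_2(L)-k+1)\le \lambda\le k\lambda_n(L).
\]

We give a short, self-contained proof of all four inequalities. Once the tokens are labelled, the quadratic form of $L_k$ is $k$ times that of an operator that moves only the first token. The bounds can be read off from this operator, with no counting and no induction.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices. Place $k$ identical tokens on distinct vertices, and allow one token at a time to slide along an edge to a free vertex. The resulting graph of configurations, on the vertex set $\binom{V}{k}$, is the \emph{$k$-th token graph} $F_k(G)$. It has been studied under this name \cite{fabila}, as a symmetric power of $G$ \cite{audenaert}, and as the state graph of the symmetric exclusion process \cite{liggett,caputo}.

We write $L$ for the Laplacian of $G$, $\lambda_1(L)\le\dots\le\lambda_n(L)$ for its eigenvalues, and $L_k$ for the Laplacian of $F_k(G)$. Dalf\'o et al.\ \cite{dalfo} proved that, for $1\le k\le\lfloor n/2\rfloor$, every eigenvalue of $L_{k-1}$ reappears in $L_k$. Following Lew \cite{lew}, we call an eigenvalue of $L_k$ \emph{non-trivial} if it has greater multiplicity in $L_k$ than in $L_{k-1}$. Let $\lmin{k}$ be the least non-trivial eigenvalue of $L_k$, and let $\lmax{k}$ be the greatest of all its eigenvalues. The purpose of this note is to give a simpler proof of the two main results of \cite{lew}.

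\begin{theorem}[Lew \cite{lew}]\label{thm:step}
For $2\le k\le\lfloor n/2\rfloor$,
\[
\lmax{k}\le\frac{k}{k-1}\lmax{k-1}
\qquad\text{and}\qquad
\lmin{k}\ge\frac{k}{k-1}\lmin{k-1}-k.
\]
\end{theorem}

\begin{theorem}[Lew \cite{lew}]\label{thm:main}
For $1\le k\le\lfloor n/2\rfloor$, each non-trivial eigenvalue $\lambda$ of $L_k$ satisfies
\[
k(\lambda_2(L)-k+1)\le\lambda\le k\lambda_n(L).
\]
\end{theorem}

None of these bounds can be improved in general (see Section \ref{sec:examples}).

The proof in \cite{lew} adapts Garland's method \cite{garland}, in the form due to Aharoni, Berger and Meshulam \cite{aharoni}. It expands the quadratic forms of $L_k$ and $L_{k-1}$, reindexes the sums, and matches the diagonal terms by a lemma on degrees. Two more computations handle norms and orthogonality, and Theorem \ref{thm:main} follows by induction. Dalf\'o, Fiol and Messegu\'e \cite[Theorem 3.5]{dfm} gave a shorter route to the lower bound in Theorem \ref{thm:main}. They partition the edges of $F_k(G)$ into copies of the graphs $G-U$, $|U|=k-1$, and apply Fiedler's bound on the algebraic connectivity of $G-U$ \cite{fiedler}. For a variant of the lower bound in Theorem \ref{thm:step}, they too use a term-by-term expansion \cite[Theorem 3.6]{dfm}.

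Our proof labels the tokens. By symmetry they all contribute equally to the quadratic form of $L_k$, so it is enough to move the first one. This token moves according to $L$, and each other token obstructs it by an amount between $0$ and $1$ (Proposition \ref{prop:one}). Removing the last obstruction gives Theorem \ref{thm:step}, and removing all of them gives Theorem \ref{thm:main}. Thus one observation replaces the computations and the induction of \cite{lew}, as well as the edge partition and the appeal to Fiedler's theorem in \cite{dfm}.

Several ingredients come from earlier work. The description of $F_k(G)$ by ordered tuples appears in Audenaert, Godsil, Royle and Rudolph \cite{audenaert}. Comparing excluding particles with free ones is a classical device of Liggett \cite[Chapter VIII, Proposition 1.7]{liggett}. The slices $\phi_u$ below are Lew's local vectors, and \eqref{eq:step} is equivalent to his main identity \cite[Proposition 3.1]{lew}. Fixing all tokens but one is also the idea behind the partition in \cite{dfm}. Our contribution is the one-token formula, which makes all four bounds immediate.

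Section \ref{sec:prelims} identifies the non-trivial eigenvalues and sets up the labelling. Section \ref{sec:one} contains the proofs of both theorems, and Section \ref{sec:examples} uses the same formula to check sharpness.

\section{Preliminaries}\label{sec:prelims}

Fix $1\le k\le\lfloor n/2\rfloor$, and let $H_k$ be the space of real functions on $\binom{V}{k}$. Define $B_k:H_{k-1}\to H_k$ by $(B_k\psi)(\sigma)=\sum_{v\in\sigma}\psi(\sigma\setminus\{v\})$, and put $K_k=\ker B_k^T$. The next lemma is known (see \cite{dalfo,lew}) and is the starting point of the earlier proofs as well. We include the standard argument.

\begin{lemma}\label{lemma:nontrivial}
The space $K_k$ is invariant under $L_k$, and the eigenvalues of $L_k$ on $K_k$ are precisely the non-trivial ones. In particular, $\lmin{k}$ is the minimum of the Rayleigh quotient of $L_k$ on $K_k$.
\end{lemma}

\begin{proof}
We have $L_k=\sum_{e\in E}(I-t_e)$, where $t_e$ acts by exchanging the two ends of $e$. Since $B_k$ commutes with permutations of $V$, it follows that $L_kB_k=B_kL_{k-1}$. Comparing entries gives $B_k^TB_k=B_{k-1}B_{k-1}^T+(n-2k+2)I$, with $B_0=0$. This matrix is positive definite, so $B_k$ is injective. Hence $L_k$ preserves $\operatorname{Im}B_k$ and acts there as a copy of $L_{k-1}$. Being symmetric, it also preserves $(\operatorname{Im}B_k)^\perp=K_k$, which carries the remaining eigenvalues.
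\end{proof}

From now on we regard $\phi\in H_k$ as a function on $V^k$, setting $\phi(x_1,\dots,x_k)=\phi(\{x_1,\dots,x_k\})$ if the $x_i$ are distinct and $\phi(x_1,\dots,x_k)=0$ otherwise. In this language:
\begin{itemize}
\item $H_k$ consists of the symmetric functions on $V^k$ that vanish on tuples with a repeated entry;
\item $K_k$ consists of those $\phi\in H_k$ with $\sum_{v\in V}\phi(v,y)=0$ for all $y\in V^{k-1}$.
\end{itemize}
We use the inner product $\ip{\phi}{\psi}=\sum_{x\in V^k}\phi(x)\psi(x)$. On $H_k$ it is $k!$ times the usual one, so Rayleigh quotients are unchanged.

\section{A one-token argument}\label{sec:one}

Write $u\sim v$ if $\{u,v\}\in E$. For $x\in V^k$, let $x^{i,v}$ be the tuple obtained by replacing $x_i$ with $v$. On functions on $V^k$, let $\Lone$ be the Laplacian of $G$ acting in the first coordinate,
\[
(\Lone\phi)(x)=\sum_{v\sim x_1}\bigl(\phi(x)-\phi(x^{1,v})\bigr),
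\]
and for $2\le j\le k$ let $A_j$ be multiplication by the indicator of $x_j\sim x_1$. Note that $0\le\ip{A_j\phi}{\phi}\le\|\phi\|^2$. Set
\[
T_k=\Lone-A_2-\dots-A_k.
\]

\begin{proposition}\label{prop:one}
Every $\phi\in H_k$ satisfies $\ip{L_k\phi}{\phi}=k\ip{T_k\phi}{\phi}$.
\end{proposition}

\begin{proof}
Only tuples $x$ with distinct entries contribute to either side. A step in $F_k(G)$ moves one token to a free neighbour, so
\[
\ip{L_k\phi}{\phi}=\sum_{i=1}^k\ \sum_{x}\phi(x)\sum_{\substack{v\sim x_i\\ v\notin\{x_1,\dots,x_k\}}}\bigl(\phi(x)-\phi(x^{i,v})\bigr).
\]
Since $\phi$ is symmetric, all $k$ values of $i$ contribute equally. For $i=1$, the innermost sum is $(\Lone\phi)(x)$ with the terms $v=x_j\sim x_1$ left out. Each omitted term equals $\phi(x)$, because $x^{1,x_j}$ has a repeated entry. So the innermost sum is $(T_k\phi)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
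Let $\phi\in H_k$ be a unit vector, and consider its slices $\phi_u=\phi(\,\cdot\,,u)$, $u\in V$, obtained by fixing the last coordinate. Their squared norms add up to $1$. They lie in $H_{k-1}$, and they lie in $K_{k-1}$ if $\phi\in K_k$, since the conditions defining these spaces survive fixing the last coordinate. The operator $T_k+A_k$ does not involve that coordinate, and acts on each slice as $T_{k-1}$. Proposition \ref{prop:one}, for $k$ and for $k-1$, therefore gives
\begin{equation}\label{eq:step}
\frac{\ip{L_k\phi}{\phi}}{k}=\sum_{u\in V}\frac{\ip{L_{k-1}\phi_u}{\phi_u}}{k-1}-\ip{A_k\phi}{\phi}.
\end{equation}
The right-hand side is at most $\lmax{k-1}/(k-1)$. If $\phi\in K_k$, then by Lemma \ref{lemma:nontrivial} it is at least $\lmin{k-1}/(k-1)-1$. Maximizing over $H_k$ and minimizing over $K_k$ yields the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
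By Lemma \ref{lemma:nontrivial}, $\lambda$ has a unit eigenvector $\phi\in K_k$, and by Proposition \ref{prop:one},
\begin{equation}\label{eq:main}
\frac{\lambda}{k}=\ip{\Lone\phi}{\phi}-\sum_{j=2}^k\ip{A_j\phi}{\phi}.
\end{equation}
The first term lies in $[\lambda_2(L),\lambda_n(L)]$, because each vector $\phi(\,\cdot\,,y)\in\Rea^V$, $y\in V^{k-1}$, is orthogonal to the constants. The sum lies in $[0,k-1]$.
\end{proof}

The upper estimate in the last proof does not use $\phi\in K_k$, so it shows that $\lmax{k}\le k\lambda_n(L)$.

\section{Extremal examples}\label{sec:examples}

The extremal graphs below are those of \cite[Proposition 4.1]{lew}, where they are analysed through Cartesian products, Johnson graphs and complementation. With Proposition \ref{prop:one}, a single test vector suffices.

\begin{proposition}\label{prop:examples}
Let $m\ge k\ge1$, $s\ge2$ and $n=ms$. If $G$ consists of $m$ disjoint copies of the complete graph on $s$ vertices, then $\lmax{k}=k\lambda_n(L)$, and this eigenvalue is non-trivial. If $G$ is the complement of that graph, then $\lmin{k}=k(\lambda_2(L)-k+1)$.
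\end{proposition}

\begin{proof}
For $1\le i\le k$, let $g_i\in\Rea^V$ be a non-zero vector with sum zero, supported on the $i$-th of the $m$ parts. Put
\[
\phi(x)=\sum_{\pi\in S_k}g_{\pi(1)}(x_1)\cdots g_{\pi(k)}(x_k).
\]
Then $0\ne\phi\in K_k$, and $\phi(x)=0$ unless the entries of $x$ lie in different parts.

For the union of cliques, $Lg_i=sg_i$ and $s=\lambda_n(L)$. Thus $\Lone\phi=\lambda_n(L)\phi$, while $A_j\phi=0$. For the complement, $Lg_i=(n-s)g_i$ and $n-s=\lambda_2(L)$. Thus $\Lone\phi=\lambda_2(L)\phi$, while $A_j\phi=\phi$. By Proposition \ref{prop:one}, the Rayleigh quotient of $L_k$ at $\phi$ is $k\lambda_n(L)$ in the first case and $k(\lambda_2(L)-k+1)$ in the second. By Lemma \ref{lemma:nontrivial}, this quotient lies between the least and the greatest non-trivial eigenvalue, so the bounds of Section \ref{sec:one} are attained.
\end{proof}

For $k\ge2$, applying Proposition \ref{prop:examples} to both $k$ and $k-1$ shows that the same graphs give equality in the two bounds of Theorem \ref{thm:step}.

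\begin{thebibliography}{10}

\bibitem{aharoni}
R.~Aharoni, E.~Berger, and R.~Meshulam.
\newblock Eigenvalues and homology of flag complexes and vector representations of graphs.
\newblock {\em Geometric and Functional Analysis}, 15(3):555--566, 2005.

\bibitem{audenaert}
K.~Audenaert, C.~Godsil, G.~Royle, and T.~Rudolph.
\newblock Symmetric squares of graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 97(1):74--90, 2007.

\bibitem{caputo}
P.~Caputo, T.~Liggett, and T.~Richthammer.
\newblock Proof of Aldous' spectral gap conjecture.
\newblock {\em Journal of the American Mathematical Society}, 23(3):831--851, 2010.

\bibitem{dalfo}
C.~Dalf\'o, F.~Duque, R.~Fabila-Monroy, M.~A. Fiol, C.~Huemer, A.~L. Trujillo-Negrete, and F.~J. Zaragoza Mart\'{\i}nez.
\newblock On the Laplacian spectra of token graphs.
\newblock {\em Linear Algebra and its Applications}, 625:322--348, 2021.

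\bibitem{dfm}
C.~Dalf\'o, M.~A. Fiol, and A.~Messegu\'e.
\newblock Some bounds on the Laplacian eigenvalues of token graphs.
\newblock {\em Discrete Mathematics}, 2025. Numbering as in arXiv:2309.09041.

\bibitem{fabila}
R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia, and D.~R. Wood.
\newblock Token graphs.
\newblock {\em Graphs and Combinatorics}, 28:365--380, 2012.

\bibitem{fiedler}
M.~Fiedler.
\newblock Algebraic connectivity of graphs.
\newblock {\em Czechoslovak Mathematical Journal}, 23(2):298--305, 1973.

\bibitem{garland}
H.~Garland.
\newblock $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups.
\newblock {\em Annals of Mathematics}, 97:375--423, 1973.

\bibitem{lew}
A.~Lew.
\newblock Garland's method for token graphs.
\newblock {\em Linear Algebra and its Applications}, 2024. Numbering as in arXiv:2305.02406.

\bibitem{liggett}
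T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\end{thebibliography}

\end{document}
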